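\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathcal{Q}_{phy}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of regularity for the anisotropic Landau-de Gennes
gradient flow with a singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Lu and Xu showed that the gradient flow of the anisotropic Landau-de Gennes
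energy with the Ball-Majumdar potential has a unique strong solution, which is
bounded in $H^2$ after any positive time and, under an extra condition on the
coefficients, eventually separates from the physical boundary. They also bounded
the dimension of the contact set at earlier times. We derive these results from an
elementary pointwise bound on the potential. The bound shows that there is no
contact at any positive time, in two or three dimensions, and it does not need the
extra condition. The flow is therefore a classical solution of a semilinear
parabolic system, and no abstract gradient flow theory, $\Gamma$-convergence or
blow-up rate of the potential is required.
\end{abstract}

\section{Introduction}

In the Landau-de Gennes description of a nematic liquid crystal \cite{dG93}, the
local orientation of the molecules is recorded by an element of
\[
\mathcal{Q}:=\{M\in\RR^{3\times3}\mid M=M^T,\ \tr M=0\}.
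\]
The tensors that come from a probability density of orientations are those whose
eigenvalues $\lambda_i$ obey the physical constraint, and they form the set
\[
\QQ:=\{M\in\mathcal{Q}\mid -\tfrac13<\lambda_i(M)<\tfrac23,\ 1\le i\le3\}.
\]

Let $\TT^n=\RR^n/\mathbb{Z}^n$ with $n=2$ or $3$. Repeated indices are summed from
$1$ to $3$, and $\p_3=0$ if $n=2$. The free energy of $Q\in H^1(\TT^n;\mathcal Q)$ is
\begin{align*}
\E(Q)&:=\G(Q)+\int_{\TT^n}\psi(Q)\ud x-\alpha\|Q\|_{L^2}^2,\\
\G(Q)&:=\int_{\TT^n}\big(L_1\p_kQ_{ij}\p_kQ_{ij}+L_2\p_jQ_{ik}\p_kQ_{ij}
+L_3\p_jQ_{ij}\p_kQ_{ik}\big)\ud x,
\end{align*}
and $\E:=+\infty$ on the rest of $L^2(\TT^n;\mathcal Q)$. Throughout, as in
\cite{LLX}, $\alpha>0$ and
\begin{equation}\label{coef}
L_1>3|\ell|,\qquad\text{where }\ell:=L_2+L_3 .
\end{equation}
The Ball-Majumdar potential $\psi$ \cite{BM10} equals $+\infty$ outside $\QQ$. On
$\QQ$ it is the least entropy of a probability density $\rho$ with the given moments:
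\[
\psi(Q):=\inf\Big\{\int_{\mathbb{S}^2}\rho\ln\rho\ud p\ \Big|\
\int_{\mathbb{S}^2}\big(p\otimes p-\tfrac13\mathbb{I}\big)\rho(p)\ud p=Q\Big\}.
\]

When $\ell=0$, a maximum principle keeps solutions away from $\p\QQ$; see \cite{W12}
for the dynamic case. That argument is lost when $\ell\neq0$. For anisotropic
minimizers, partial regularity is proved in \cite{EKT16}. Interior separation from
$\p\QQ$ is proved in \cite{BP21} in two dimensions, and in \cite{GT19} in three
dimensions when the anisotropy is below a threshold found by compactness.

We consider the gradient flow in $L^2(\TT^n;\mathcal Q)$ studied by Liu, Lu and Xu
\cite{LLX},
\begin{equation}\label{flow}
\p_tQ\in-\p\E(Q)\quad(t>0),\qquad Q(0)=Q_0 .
\end{equation}
The associated system is
\begin{equation}\label{pde}
\p_tQ=\LL Q-\psi'(Q)+2\alpha Q,
\end{equation}
where $\psi'=\frac{\p\psi}{\p Q}-\frac13\tr\big(\frac{\p\psi}{\p Q}\big)\mathbb I$ is
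the gradient of $\psi$ in $\mathcal Q$ and
\[
(\LL Q)_{ij}:=2L_1\Delta Q_{ij}
+\ell\big(\p_j\p_kQ_{ik}+\p_i\p_kQ_{jk}-\tfrac23\p_k\p_mQ_{km}\delta_{ij}\big).
\]
(The term printed as $2\ell\,\p_j\p_kQ_{ik}$ in \cite{LLX} has to be read as its
symmetric part, since $Q$ is symmetric.) Our three theorems carry the same numbers as
their counterparts in \cite{LLX}. The first concerns existence and uniqueness.

\begin{theorem}\label{thm1}
Let $n=2$ or $3$, and let $Q_0$ belong to the $L^2$-closure of $\{\E<\infty\}$. Then
\eqref{flow} has a unique global solution $Q$. On $(0,\infty)\times\TT^n$ it is
smooth, takes values in $\QQ$, and satisfies \eqref{pde} at every point. For
$0<t_0<T<\infty$ we have $Q\in L^\infty(t_0,\infty;H^1)$,
$\p_tQ\in L^2(t_0,\infty;L^2)$ and
\begin{equation}\label{energy}
\int_{t_0}^T\big(\|\p_tQ\|_{L^2}^2+\|\p\E(Q)\|_{L^2}^2\big)\ud t
=2\E(Q(t_0))-2\E(Q(T)).
\end{equation}
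\end{theorem}

The second gives the uniform $H^2$ bound and strict physicality.

\begin{theorem}\label{thm2}
For every $t_0>0$ the solution belongs to $L^\infty(t_0,\infty;H^2)$, and for all
$t>t_0$
\begin{equation}\label{H2}
\|\Delta Q(t)\|_{L^2}\le\frac{1}{2(L_1-|\ell|)}
\bigg(\sqrt{\Big(4\alpha+\frac1{t-t_0}\Big)\big(\E(Q(t_0))-\inf\E\big)}
+2\alpha\|Q(t)\|_{L^2}\bigg).
\end{equation}
In particular, for all $t\ge t_0+1$,
\begin{equation}\label{H2old}
\|\Delta Q(t)\|_{L^2}\le C_L\Big(e^{4\alpha}\sqrt{\E(Q(t_0))-\inf\E+1}
+2\alpha\|Q(t)\|_{L^2}\Big),
\end{equation}
where
\[
C_L:=\frac{1}{2(L_1-|\ell|)}\sqrt{\frac{L_1+|\ell|}{L_1+|\ell|-2\sqrt{L_1|\ell|}}}.
\]
Moreover, for every $T_0>0$ there is $\kappa\in(0,1/6)$, independent of $Q_0$, such that
\begin{equation}\label{strict}
-\tfrac13+\kappa\le\lambda_i(Q(t,x))\le\tfrac23-\kappa
\qquad\text{for all }t\ge T_0,\ x\in\TT^n .
\end{equation}
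\end{theorem}

In \cite{LLX}, \eqref{strict} is obtained for some large $T_0$, under the extra
condition $L_1-3|\ell|>\alpha(2\pi)^{2n}$. Inequality \eqref{H2old} is stated there
for a.e.\ $t\ge t_0$. In that range it is false, because it can fail just after $t_0$
(Remark \ref{counter}); estimate \eqref{H2} is the corrected form for those times.

The third theorem concerns the contact set
$\Sigma_t:=\{x\in\TT^n\mid Q(t,x)\in\p\QQ\}$.

\begin{theorem}\label{thm3}
There is a constant $C=C(L_1,\ell,\alpha)$ such that $\psi(Q(t,x))\le C(1+t^{-3})$ on
$(0,\infty)\times\TT^n$. In particular $\Sigma_t=\emptyset$ for every $t>0$.
\end{theorem}

The result of \cite{LLX} is that, for a.e.\ $t$, $\Sigma_t$ has Hausdorff dimension
$0$ if $n=2$ and at most $2$ if $n=3$. Recently Liu and Xu \cite{LX26} showed that,
for a.e.\ $t$, it is empty if $n=2$ and has dimension at most $1$ if $n=3$. They work
with more regular data but need only $L_1>|\ell|$. To our knowledge the absence of
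contact in three dimensions is new.

These earlier proofs have to allow for contact. In \cite{LLX} the solution is supplied
by the theory of \cite{AGS08}. The $H^2$ bound is transferred from regularized flows by
$\Gamma$-convergence \cite{S11}, and $\Sigma_t$ is estimated through the blow-up rate
of $\psi'$ \cite{LXZ20} and a covering argument. In \cite{LX26}, $\Sigma_t$ is
estimated through a coercivity inequality for $\psi''$ and capacity theory. We instead
exclude contact at the outset. Convexity gives
$\Delta[\psi(Q)]\ge\psi'(Q):\Delta Q$, and we integrate this against the fundamental
solution of $1-\Delta$. The left side produces the value of $\psi(Q)$ at a point,
while on the right side \eqref{coef} lets the isotropic term absorb the anisotropic
one. After this, every step is a computation with smooth functions.

The individual tools are known. The convexity inequality underlies the isotropic
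maximum principle \cite{W12}, and convexity is also the source of the $H^2$ bounds in
\cite{EKT16,GT19,LLX}. Weighted Hessian inequalities such as Lemma \ref{hessian}, and
their use for operators close to the Laplacian, go back to Cordes \cite{C56} and
Koshelev \cite{K95}; see also \cite{L02}. Testing a system with $|V|^{p-2}V$ is the
method of $L^p$-dissipativity \cite{CM06}, applied in \cite{GT19} to spatial
difference quotients of minimizers. The case $p=2$ of Lemma \ref{velocity} is the
classical smoothing argument for gradient flows \cite{B73}, and related bounds for
$\p_tQ$ appear in \cite{LX26}. Our contribution is the pointwise estimate \eqref{sup}
and the proof built on it.

Section 2 fixes notation and proves two facts that do not involve $\psi$. Theorems
\ref{thm1}, \ref{thm2} and \ref{thm3} are then proved in Sections 3, 4 and 5.

\section{Preliminaries}

We write $P:R=P_{ij}R_{ij}$ and $|P|^2=P:P$. The product and norm of $L^2(\TT^n)$ are
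$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\|\cdot\|_p$ is the norm of
$L^p(\TT^n)$. Recall that $\|\nabla^2u\|=\|\Delta u\|$ for periodic $u$. Constants
denoted by $C$ depend only on $L_1,\ell,\alpha$.

The set $\QQ$ is open and convex, contains $0$, and lies in the unit ball of
$\mathcal Q$. About $\psi$ we use only the following facts \cite{BM10,FRSZ15}:
\begin{center}
$\psi$ is convex and smooth in $\QQ$, and $\psi(Q)\to+\infty$ as $Q\to\p\QQ$.
\end{center}
Thus $\psi$ is bounded below and each $K_m:=\{\psi\le m\}$ is a compact subset of $\QQ$.

For smooth $P,R:\TT^n\to\mathcal Q$ we have, pointwise,
\begin{equation}\label{pointwise}
\LL P:R=2L_1\Delta P:R+2\ell\,\p_j\p_kP_{ik}R_{ij}.
\end{equation}
Integration by parts shows that $\LL$ is symmetric, that
$\G(P)=-\frac12\langle\LL P,P\rangle$, and that
\begin{equation}\label{elliptic}
\begin{split}
-\langle\LL P,R\rangle
&=2\int_{\TT^n}\big(L_1\p_kP:\p_kR+\ell\,\p_jP_{ik}\p_kR_{ij}\big)\ud x\\
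&\ge2\int_{\TT^n}\big(L_1\p_kP:\p_kR-|\ell|\,|\nabla P|\,|\nabla R|\big)\ud x .
\end{split}
\end{equation}
Hence $\G(P)\ge(L_1-|\ell|)\|\nabla P\|^2$ on $H^1$. So the quadratic form $\G$ is
convex, and $\inf\E>-\infty$.

We use the same notion of solution as \cite{LLX}. For $\E(Q)<\infty$, the set
$\p\E(Q)$ consists of those $W\in L^2(\TT^n;\mathcal Q)$ for which
\begin{equation}\label{subdiff}
\E(P)\ge\E(Q)+\langle W,P-Q\rangle-\alpha\|P-Q\|^2
\qquad\text{for all }P\in L^2(\TT^n;\mathcal Q).
\end{equation}
A solution of \eqref{flow} is a locally absolutely continuous curve
$(0,\infty)\to L^2$ that satisfies the inclusion for a.e.\ $t$ and tends to $Q_0$ as
$t\downarrow0$. For two solutions $Q,\tilde Q$, adding the two inequalities
\eqref{subdiff} gives $\frac{d}{dt}\|Q-\tilde Q\|^2\le4\alpha\|Q-\tilde Q\|^2$, so
\begin{equation}\label{contraction}
\|Q(t)-\tilde Q(t)\|\le e^{2\alpha t}\|Q_0-\tilde Q_0\|.
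\end{equation}

If $Q\in C^\infty(\TT^n;\QQ)$, then
\begin{equation}\label{gradient}
\p\E(Q)=\{-\LL Q+\psi'(Q)-2\alpha Q\}.
\end{equation}
Indeed, this element satisfies \eqref{subdiff} because $\G$ and $\psi$ are convex.
Taking $P=Q\pm\varepsilon R$ with $R$ smooth and $\varepsilon\to0$ shows that no other
element does. By a \emph{classical solution} on a time interval $I$ we mean a map
$Q\in C^\infty(I\times\TT^n;\QQ)$ satisfying \eqref{pde}. For such a map
\begin{equation}\label{dissipation}
\p\E(Q)=\{-\p_tQ\},\qquad\frac{d}{dt}\E(Q)=-\|\p_tQ\|^2 .
\end{equation}

The only existence result we need is the textbook one for a Lipschitz nonlinearity
(cf.\ \cite[Chapter 15, \S1]{T11}).

\begin{proposition}\label{picard}
Let $g\in C_c^\infty(\mathcal Q;\mathcal Q)$ and $U_0\in L^2(\TT^n;\mathcal Q)$. There
is a unique $U\in C([0,\infty);L^2)$ with
\begin{equation}\label{duhamel}
U(t)=e^{t\LL}U_0+\int_0^te^{(t-s)\LL}g(U(s))\ud s .
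\end{equation}
It is a smooth solution of $\p_tU=\LL U+g(U)$ for $t>0$, and up to $t=0$ if $U_0$ is
smooth.
\end{proposition}

\begin{proof}
By \eqref{pointwise}, the Fourier symbol of $-\LL$ is symmetric and at least
$2(L_1-|\ell|)|\xi|^2$. So $e^{t\LL}$ is a contraction on each $H^\sigma$, and maps
$H^\sigma$ to $H^{\sigma+7/4}$ with norm at most $C(1+t^{-7/8})$. As $g$ is globally
Lipschitz, Picard iteration solves \eqref{duhamel} uniquely in $C([0,\infty);L^2)$.
Since $t^{-7/8}$ is integrable at $0$, we get $U\in C((0,\infty);H^{7/4})$. For
$\sigma>3/2$ the map $U\mapsto g(U)$ is continuous on $H^\sigma$. Hence each further
use of \eqref{duhamel}, restarted at a positive time, gains $7/4$ derivatives. For
smooth $U_0$ no restart is needed. Time derivatives are obtained from the equation.
\end{proof}

Finally, regard functions on $\TT^n$ as periodic functions on $\RR^3$, independent of
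$x_3$ if $n=2$. With $r=|x|$, let
\[
w:=\frac{e^{-r}}{4\pi r},\qquad\|h\|_w^2:=\int_{\RR^3}w|h|^2\ud x .
\]
This $w$ is the fundamental solution of $1-\Delta$ in $\RR^3$, and $\int w=1$. For
periodic $h$,
\begin{equation}\label{weights}
\int_{\RR^3}e^{-r}|h|\ud x\le C\|h\|_1,\qquad\|h\|_w\le C\|h\|_4 .
\end{equation}
The first bound follows by summing over unit cubes. The second follows from the first
and the Cauchy-Schwarz inequality, since $e^{-r}r^{-2}\in L^1(\RR^3)$.

\begin{lemma}\label{hessian}
Every $u\in C^\infty(\TT^n)$ satisfies
$\|\nabla^2u\|_w^2\le3\|\Delta u\|_w^2+C\|\Delta u\|^2$.
\end{lemma}

\begin{proof}
Fix a ball $B_r\subset\RR^3$ centered at $0$, and let $c\in\RR^3$ be the mean of
$\nabla u$ over $\p B_r$. The field $(\nabla^2u-\Delta u\,\mathbb I)(\nabla u-c)$ has
divergence $|\nabla^2u|^2-|\Delta u|^2$. Therefore
\begin{align*}
\int_{B_r}\big(|\nabla^2u|^2-|\Delta u|^2\big)
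&=\int_{\p B_r}(\nabla u-c)\cdot\Big(\p_r\nabla u-\Delta u\,\frac xr\Big)\\
&\le\int_{\p B_r}\Big(\frac1r|\nabla u-c|^2+\frac r2|\p_r\nabla u|^2
+\frac r2|\Delta u|^2\Big)
\le\frac r2\int_{\p B_r}\big(|\nabla^2u|^2+|\Delta u|^2\big).
\end{align*}
The last step is the Poincar\'e inequality on the sphere,
$\int_{\p B_r}|\nabla u-c|^2\le\frac{r^2}2\int_{\p B_r}|\nabla_{\rm tan}\nabla u|^2$.
Multiply by $-w'(r)=(1+r)w/r>0$ and integrate over $0<r<\infty$. By Fubini's theorem,
\[
\|\nabla^2u\|_w^2-\|\Delta u\|_w^2
\le\frac12\big(\|\nabla^2u\|_w^2+\|\Delta u\|_w^2\big)
+\frac1{8\pi}\int_{\RR^3}e^{-r}\big(|\nabla^2u|^2+|\Delta u|^2\big)\ud x .
\]
The last integral is at most $C\|\Delta u\|^2$ by \eqref{weights}.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Existence of solutions}

We first bound $\psi(Q)$ at a fixed time by the $L^4$ norm of the velocity, and then
bound that norm independently of the initial data. Together the two estimates confine
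classical solutions to compact subsets of $\QQ$, where Proposition \ref{picard} applies.

\begin{proposition}\label{key}
Let $Q\in C^\infty(\TT^n;\QQ)$ and $f:=\psi'(Q)-\LL Q$. Then
\begin{align}
2(L_1-|\ell|)\|\Delta Q\|&\le\|f\|,\label{L2}\\
\max_{\TT^n}\psi(Q)&\le C\big(1+\|f\|_4^2\big).\label{sup}
\end{align}
\end{proposition}

\begin{proof}
Convexity of $\psi$ gives the pointwise inequalities
\begin{equation}\label{convex}
\psi'(Q):\Delta Q\le\Delta[\psi(Q)],\qquad\psi(Q)-\psi(0)\le\psi'(Q):Q .
\end{equation}
Integrating the first over $\TT^n$ gives $\langle\psi'(Q),\Delta Q\rangle\le0$. Taking
$P=R=\p_mQ$ in \eqref{elliptic} and summing over $m$, we obtain
\[
2(L_1-|\ell|)\|\Delta Q\|^2\le\langle\LL Q,\Delta Q\rangle\le-\langle f,\Delta Q\rangle,
\]
which proves \eqref{L2}.

For \eqref{sup} it suffices, after a translation, to bound $\psi(Q(0))$. Put
\[
X:=\|\nabla^2Q\|_w,\qquad Y:=\|\Delta Q\|_w,\qquad F:=1+\|f\|_4 .
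\]
Lemma \ref{hessian}, applied to each entry of $Q$, and \eqref{L2} give
$X\le\sqrt3\,Y+CF$. Since $\sum_{i,j}(\p_j\p_kQ_{ik})^2\le3|\nabla^2Q|^2$, identity
\eqref{pointwise} yields
\[
\int_{\RR^3}w\,\LL Q:\Delta Q\ud x\ge2L_1Y^2-2\sqrt3\,|\ell|XY
\ge2(L_1-3|\ell|)Y^2-CFY .
\]
Now use \eqref{convex} with $\psi'(Q)=\LL Q+f$, and then $|Q|\le1$ and \eqref{weights}:
\begin{align*}
\psi(Q(0))-\psi(0)&=\int_{\RR^3}w\,(1-\Delta)\big[\psi(Q)-\psi(0)\big]\ud x\\
&\le\int_{\RR^3}w\,(\LL Q+f):(Q-\Delta Q)\ud x\\
&\le-\int_{\RR^3}w\,\LL Q:\Delta Q\ud x+CX+\|f\|_w(1+Y)\\
&\le-2(L_1-3|\ell|)Y^2+CF(1+Y).
\end{align*}
By \eqref{coef} and Young's inequality, the last line is at most $CF^2$.
\end{proof}

\begin{lemma}\label{velocity}
Let $Q$ be a classical solution on $(0,T)$ and $V:=\p_tQ$. Then
$e^{-2\alpha t}\|V(t)\|_p$ is nonincreasing for $p=2$ and $p=4$, and for $0<s<t<T$
\begin{align}
\|V(t)\|^2&\le\Big(4\alpha+\frac1{t-s}\Big)\big(\E(Q(s))-\inf\E\big),\label{V2}\\
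\|V(t)\|_4^2&\le C(1+t^{-3}).\label{V4}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{pde} gives $\p_tV=\LL V-\psi''(Q)V+2\alpha V$. For
$p\in\{2,4\}$ we test this with $R=|V|^{p-2}V$, which satisfies
\[
\p_kV:\p_kR\ge|V|^{p-2}|\nabla V|^2,\qquad|\nabla R|\le(p-1)|V|^{p-2}|\nabla V|.
\]
By \eqref{elliptic} and $\psi''\ge0$,
\begin{equation}\label{Lp}
\frac1p\frac{d}{dt}\|V\|_p^p
+2\big(L_1-(p-1)|\ell|\big)\int_{\TT^n}|V|^{p-2}|\nabla V|^2\ud x\le2\alpha\|V\|_p^p .
\end{equation}
In view of \eqref{coef}, this proves the monotonicity. Since
$\int_0^\tau e^{-4\alpha\sigma}\ud\sigma\ge\tau/(1+4\alpha\tau)$, it follows that
\begin{equation}\label{average}
\|V(t)\|_p^2\le\Big(4\alpha+\frac1{t-s}\Big)\int_s^t\|V(\sigma)\|_p^2\ud\sigma .
\end{equation}
The case $p=2$ and \eqref{dissipation} give \eqref{V2}.

In proving \eqref{V4} we may assume $t\le1$, since otherwise we can move the origin of
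time to $t-1$. Inequality \eqref{subdiff} with $P=0$ and $W=-V$ reads
\[
\E(Q)\le\E(0)+\alpha\|Q\|^2-\frac12\frac{d}{dt}\|Q\|^2 .
\]
The energy is nonincreasing and $\|Q\|\le1$, so averaging over $(0,s)$ gives
$\E(Q(s))\le\E(0)+\alpha+\frac1{2s}$. Then \eqref{V2}, used between the times $t/4$
and $t/2$, gives $\|V(t/2)\|^2\le Ct^{-2}$. By the embedding $H^1\subset L^4$ and
\eqref{Lp} with $p=2$,
\[
\int_{t/2}^t\|V\|_4^2\ud\sigma\le C\int_{t/2}^t\big(\|V\|^2+\|\nabla V\|^2\big)\ud\sigma
\le C\|V(t/2)\|^2\le Ct^{-2}.
\]
Now \eqref{average} with $p=4$ and $s=t/2$ gives \eqref{V4}.
\end{proof}

Along a classical solution, the function $f$ of Proposition \ref{key} equals
$2\alpha Q-V$. Hence, by \eqref{sup} and \eqref{V4}, every classical solution on
$(0,T)$ satisfies
\begin{equation}\label{barrier}
\max_{\TT^n}\psi(Q(t))\le C\big(1+\|V(t)\|_4^2\big)\le C(1+t^{-3}),\qquad0<t<T .
\end{equation}

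\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness follows from \eqref{contraction}. For existence, use a cutoff to choose, for
each $m$, a map $g_m\in C_c^\infty(\mathcal Q;\mathcal Q)$ with
$g_m(M)=2\alpha M-\psi'(M)$ on $K_m$.

\medskip\noindent\emph{Case 1: $Q_0\in C^\infty(\TT^n;\QQ)$.}
Let $V_0:=\LL Q_0-\psi'(Q_0)+2\alpha Q_0$. By Lemma \ref{velocity}, a classical solution
on $[0,T)$ starting from $Q_0$ has $\|V(t)\|_4\le e^{2\alpha}\|V_0\|_4$ for $t\le1$, and
$\|V(t)\|_4\le C$ for $t\ge1$. By \eqref{barrier} it takes values in $K_m$, for a number
$m\ge\max\psi(Q_0)$ that depends on $Q_0$ but not on $T$.

Let $Q$ be the smooth function given by Proposition \ref{picard} with $g=g_{m+1}$ and
$U_0=Q_0$. As long as its values lie in the open set $\{\psi<m+1\}$, it is a classical
solution, so they lie in the compact subset $K_m$. By continuity they never leave
$K_m$. Thus $Q$ is a classical solution on $[0,\infty)$, and it solves \eqref{flow} by
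\eqref{dissipation}.

\medskip\noindent\emph{Case 2: general $Q_0$.}
Almost all values of $Q_0$ lie in the closed convex set $\overline{\QQ}$. With standard
mollifiers $\eta_k$, the maps $Q_0^k:=(1-\frac1k)\,\eta_k*Q_0$ therefore belong to
$C^\infty(\TT^n;\QQ)$, and they tend to $Q_0$ in $L^2$. By \eqref{contraction}, the
solutions $Q^k$ from Case 1 converge in $C([0,T];L^2)$, for every $T$, to a limit $Q$
with $Q(0)=Q_0$.

Fix $t_0>0$. By \eqref{barrier} there is an $m$, independent of $k$, such that $Q^k$
takes values in $K_m$ for $t\ge t_0$. So each $Q^k(t_0+\cdot)$ satisfies
\eqref{duhamel} with the same $g=g_m$. Both properties pass to the limit in $L^2$. By
Proposition \ref{picard}, $Q$ is a classical solution on $(t_0,\infty)$. As $t_0$ is
arbitrary, it is one on $(0,\infty)$.

\medskip
By \eqref{dissipation}, $Q$ solves \eqref{flow} and satisfies \eqref{energy}. Since
$\E$ and $\psi$ are bounded below, $|Q|\le1$ and
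$\G(Q)\ge(L_1-|\ell|)\|\nabla Q\|^2$, this identity gives
$\p_tQ\in L^2(t_0,\infty;L^2)$ and $Q\in L^\infty(t_0,\infty;H^1)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}: Higher regularity of solutions}

The solution is classical on $(0,\infty)$, so the estimates of Section 3 apply to it
directly.

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Part 1: the $H^2$ bound.} By \eqref{L2} with $f=2\alpha Q-\p_tQ$,
\[
2(L_1-|\ell|)\|\Delta Q(t)\|\le\|\p_tQ(t)\|+2\alpha\|Q(t)\|.
\]
Inserting \eqref{V2} with $s=t_0$ gives \eqref{H2}. This implies \eqref{H2old} for
$t\ge t_0+1$, because $4\alpha+1\le e^{8\alpha}$ and $2(L_1-|\ell|)C_L\ge1$. Using
\eqref{H2} with $t_0/2$ in place of $t_0$ shows that $Q\in L^\infty(t_0,\infty;H^2)$.

\medskip\noindent\textbf{Part 2: strict physicality.} By \eqref{barrier}, for
$t\ge T_0$ the solution takes values in $K_m$ with $m=C(1+T_0^{-3})$. This is a compact
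subset of $\QQ$, and the eigenvalues are continuous, so \eqref{strict} holds for some
$\kappa\in(0,1/6)$.
\end{proof}

\begin{remark}\label{counter}
Inequality \eqref{H2old} does not hold in general for a.e.\ $t\ge t_0$. Choose $M\ne0$
with $\pm M\in\QQ$, and let $Q_0=k^{-1}\sin(2\pi kx_1)M$ with $k\in\mathbb N$. The
energies $\E(Q_0)$ are bounded in $k$. So the right side of \eqref{H2old} is at most a
constant $A$ independent of $k$, $t_0$ and $t$. On the other hand
$\|\Delta Q_0\|=2\sqrt2\,\pi^2k|M|>A$ for large $k$. For such $k$ the solution is smooth
up to $t=0$ by Case 1 above, so $\|\Delta Q(t)\|>A$ on some interval $[0,\delta]$. With
$t_0=\delta/2$, inequality \eqref{H2old} fails on all of $[t_0,2t_0]$.
\end{remark}

\section{Proof of Theorem \ref{thm3}: The contact set}

\begin{proof}[Proof of Theorem \ref{thm3}]
The asserted bound is \eqref{barrier}, applied to the classical solution of Theorem
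\ref{thm1}. Since $\psi=+\infty$ on $\p\QQ$, the set $\Sigma_t$ is empty for every
$t>0$.
\end{proof}

\begin{remark}
No rate of blow-up was used. The three theorems therefore hold for any smooth convex
potential on $\QQ$ that tends to $+\infty$ at the boundary, with constants depending
also on the potential. The factor $3$ in \eqref{coef} was used twice, in \eqref{sup}
and in \eqref{Lp} with $p=4$. We make no claim about the range $|\ell|<L_1\le3|\ell|$,
which is allowed in \cite{LX26} but not in \cite{LLX}.
\end{remark}

\end{document}
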